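\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{repA}{Theorem A}
\newtheorem*{repB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{esem}[thm]{Example}

\newcommand{\En}{\mathcal{E}^{1}_{norm}}
\newcommand{\Mp}{\mathcal{M}^{+}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}

\title{The sharp Moser-Trudinger inequality and the critical volume of the continuity method with movable singularities.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the best constant in the Moser-Trudinger inequality on a compact Kähler manifold in terms of divisorial valuations, for any big class, any prescribed singularities and any admissible exponent. It follows that the associated Ding functional is coercive exactly when the exponent is smaller than a $\delta$-invariant, with no curvature or rationality assumption. The same constant is the volume at which the continuity method with movable singularities stops: coercivity fails for all singularities of larger volume, while every smaller volume is reached along a path of singularities supported on finitely many points. On a log Fano manifold this gives an algebraic formula for the supremum of the volumes of the Kähler-Einstein metrics with prescribed singularities.
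\end{abstract}
\vspace{5pt}
{\small \textbf{Keywords:} Complex Monge-Ampère equations, Moser-Trudinger inequality, Kähler-Einstein metrics, K-stability.}

\section{Introduction.}
Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$, let $\theta$ be a smooth closed real $(1,1)$-form with big cohomology class, and let $\mu=e^{-\chi}\omega^{n}$ be a finite measure with $\chi$ quasi-plurisubharmonic. For $\lambda>0$ we consider the equations
\begin{equation}\label{eq:MA}
\begin{cases}
MA_{\theta}(u)=e^{-\lambda u}\mu\\
u\in\mathcal{E}^{1}(X,\theta,\psi).
\end{cases}
\end{equation}
Here $MA_{\theta}(u)=(\theta+dd^{c}u)^{n}$ is the non-pluripolar product (\cite{BEGZ10}), with $dd^{c}=\frac{i}{2\pi}\partial\bar\partial$, and its total mass $V_{u}$ is the \emph{volume} of $u$. The singularities are prescribed by an element $\psi$ of the set $\Mp$ of model type envelopes of positive volume, and $\mathcal{E}^{1}(X,\theta,\psi)$ is the space where the relative energy $E_{\psi}$ is finite (see section \S\ref{sec:pre}). For suitable $\mu$, the solutions are the (log) Kähler-Einstein metrics with prescribed singularities.

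In \cite{Tru20} Trusiani introduced, for $\theta=\omega$, a continuity method for (\ref{eq:MA}) in which $\psi$ moves. It is governed by the functional
$$
F_{\psi,\lambda}(u):=E_{\psi}(u)+\frac{V_{\psi}}{\lambda}\log\int_{X}e^{-\lambda u}d\mu .
$$
This is \emph{coercive} if $F_{\psi,\lambda}\leq\epsilon E_{\psi}+C$, for some $\epsilon,C>0$, on the set $\En(X,\theta,\psi)$ of finite energy functions with $\sup_{X}u=0$. He proved that coercivity persists when the singularities decrease and the volume grows by a small factor, and that maximizers converge as long as their suprema stay bounded. He also showed that this bound can fail. Two questions remain. For which $\psi$ is $F_{\psi,\lambda}$ coercive? How large can the volume become before the method stops? We answer both.\\

Let $Z$ be a prime divisor over $X$, let $A_{X}(Z)$ be its log discrepancy, and let $\nu(u,Z)$ be the generic Lelong number of $u$ along $Z$. We set $A(Z):=A_{X}(Z)-\nu(\chi,Z)$ and
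$$
\tau_{\psi}(Z):=\sup_{v}\nu(v,Z),\qquad V_{\psi}(Z,t):=\sup\{V_{v}\,:\,\nu(v,Z)\geq t\},
$$
where $v$ runs over the $\theta$-psh functions more singular than $\psi$, and $\sup\emptyset=0$. When $\psi$ has minimal singularities, $V_{\psi}(Z,t)$ is the usual volume $\vol(\{\theta\}-tZ)$. We define the \emph{critical volume} as
$$
\cV_{\lambda}(\psi):=\inf\Big\{\frac{1}{\ell-A(Z)/\lambda}\int_{0}^{\ell}\big(V_{\psi}-V_{\psi}(Z,t)\big)dt\ :\ Z\mbox{ over }X,\ \frac{A(Z)}{\lambda}<\ell\leq\tau_{\psi}(Z)\Big\},
$$
with $\inf\emptyset=+\infty$.

\begin{theorem}\label{thmA}
Let $\psi\in\Mp$ and $\lambda>0$ be such that $e^{-\lambda\psi}\in L^{1}(\mu)$. Then $\cV_{\lambda}(\psi)>0$, and for $m>0$ the quantity
$$
\sup_{u\in\En(X,\theta,\psi)}\Big(E_{\psi}(u)+\frac{m}{\lambda}\log\int_{X}e^{-\lambda u}d\mu\Big)
$$
is finite if $m<\cV_{\lambda}(\psi)$ and infinite if $m>\cV_{\lambda}(\psi)$.
\end{theorem}

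Inequalities of this type, and the problem of their best constant, go back to Aubin \cite{Aub84} and Ding \cite{Din88}. Berman and Berndtsson \cite{BB22} proved the inequality for integral classes and showed that the constant predicted by Aubin is wrong in general. For big classes see \cite{DGL21}. To our knowledge no formula for the best constant was available, even for $\psi=0$ on a Fano manifold. We make no claim about the endpoint $m=\cV_{\lambda}(\psi)$.

Comparing $\cV_{\lambda}(\psi)$ with $V_{\psi}$ answers the first question. Set
$$
S_{\psi}(Z):=\frac{1}{V_{\psi}}\int_{0}^{\tau_{\psi}(Z)}V_{\psi}(Z,t)dt,\qquad \delta(\psi):=\inf_{Z}\frac{A(Z)}{S_{\psi}(Z)} .
$$

\begin{theorem}\label{thmB}
Let $\psi\in\Mp$ and $\lambda>0$. Then $F_{\psi,\lambda}$ is coercive if and only if $\lambda<\delta(\psi)$. In this case (\ref{eq:MA}) has a solution $u$ that maximizes $F_{\psi,\lambda}$, and $u-\psi$ is bounded.
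\end{theorem}

For ample classes and $\psi=0$, this criterion is due to Berman, Boucksom and Jonsson \cite{BBJ21} when $Ric(\mu)\geq\lambda\theta$, and to Zhang \cite{Zha24}, by quantization, without this condition. Darvas and Zhang \cite[Theorem 1.2]{DZ24} proved existence in transcendental big classes, for minimal singularities and $Ric(\mu)\geq\lambda\theta$. They asked whether the curvature condition can be dropped and whether prescribed singularities can be allowed. Theorem \ref{thmB} does both. On Fano manifolds, $\delta$-invariants with prescribed singularities were introduced and related to Kähler-Einstein metrics in \cite{Tru23}.\\

For the second question we take $\theta=\omega$ and set $V:=\int_{X}\omega^{n}$. We say that $\phi\in PSH(X,\omega)$ has \emph{logarithmic poles} if it is smooth outside a finite set and, for some $c>0$, the function $\phi-c\log|z-p|^{2}$ is smooth in suitable coordinates near each point $p$ of this set.

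\begin{theorem}\label{thmC}
Let $\theta=\omega$ and $\lambda>0$.
\begin{itemize}
\item[(i)] If $\psi\in\Mp$ and $F_{\psi,\lambda}$ is coercive, then $V_{\psi}<\cV_{\lambda}(0)$.
\item[(ii)] Let $0<\epsilon<m<\cV_{\lambda}(0)$. There is $\phi\in PSH(X,\omega)$, with logarithmic poles and $0<V_{\phi}<\epsilon$, such that along the path
$$
\psi_{t}:=P_{\omega}[t\phi],\qquad V_{\psi_{t}}=V-t^{n}(V-V_{\phi}),\qquad t\in[0,1],
$$
the functional $F_{\psi_{t},\lambda}$ is coercive whenever $V_{\psi_{t}}\leq m$. For these $t$, the maximizers that solve (\ref{eq:MA}) are bounded from above uniformly in $t$.
\end{itemize}
\end{theorem}

Thus the method can start from an arbitrarily small volume and run until it is as close as we wish to $\cV_{\lambda}(0)$, and no path keeps coercivity any further. If $\cV_{\lambda}(0)>V$, the path reaches $\psi=0$. The last assertion in $(ii)$ is the bound that is assumed in \cite[Theorem D]{Tru20}.

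For Kähler-Einstein metrics the same threshold bounds the volume of every solution, coercive or not. Let $D$ be an effective klt $\mathbb{R}$-divisor with $c_{1}(X)-\{[D]\}=\lambda\{\omega\}$, $\lambda>0$, and let $\mu$ be the adapted measure. Then $Ric(\mu)=\lambda\omega+[D]$, and $A(Z)$ is the log discrepancy of $(X,D)$. Following \cite{Tru20}, the current $\omega+dd^{c}u$ given by a solution of (\ref{eq:MA}) is called a \emph{$(D,[\psi])$-log KE metric}.

\begin{theorem}\label{thmD}
In this setting, define
$$
V_{KE}:=\inf_{Z}\ \inf_{\ell>A(Z)/\lambda}\ \frac{1}{\ell-A(Z)/\lambda}\int_{0}^{\ell}\big(V-\vol(\{\omega\}-tZ)\big)dt .
$$
Then $V_{KE}>0$ and the following hold.
\begin{itemize}
\item[(i)] If $\psi\in\Mp$ admits a $(D,[\psi])$-log KE metric, then $V_{\psi}\leq V_{KE}$.
\item[(ii)] Every $m\in(0,V_{KE})$ is the volume of a $(D,[\psi])$-log KE metric, where $\psi=P_{\omega}[\phi]$ and $\phi$ has logarithmic poles. This metric is smooth outside the poles and the support of $D$.
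\end{itemize}
\end{theorem}

One has $V_{KE}=V$ exactly when $(X,D)$ is K-semistable (Remark \ref{rem:KE}). So Theorem \ref{thmD} is a quantitative Yau-Tian-Donaldson correspondence that covers the unstable case too. On the blow-up of $\mathbb{P}^{2}$ at one point it gives $V_{KE}=3+2\sqrt{3}$, which the classical conical path does not reach (Example \ref{ex}).\\

We comment on the proofs and on their sources. The variational approach of \cite{BBJ21,DZ24} joins $\psi$ to a destabilizing sequence by geodesics, and needs convexity of the Ding functional to pass to a limit ray. We instead take limits of rooftop envelopes, which are the Legendre transforms of these geodesics (\cite{RWN14,DR16}). The energy can be read off their contact sets, and the Demailly-Kollár theorem then replaces convexity. We extract a divisor from the limit by a supporting line argument modelled on \cite{DZ24}.

In Theorem \ref{thmC} the poles lie on a fine lattice whose torus has no proper subvarieties of positive dimension. Such tori were used for symplectic packings in \cite{LMS13,EV16}, and our passage to the limit is a homogenization argument in the viscosity sense. For cscK metrics, the expectation that many small blow-ups improve stability is classical (see \cite{Sze14,SD26}).

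\subsection{Structure of the paper.}
Section \S\ref{sec:pre} states the results that we quote. Theorems \ref{thmA} and \ref{thmB} are proved in section \S\ref{sec:MT}, Theorem \ref{thmC} in section \S\ref{sec:path}, and Theorem \ref{thmD} in section \S\ref{sec:KE}.

\section{Preliminaries.}\label{sec:pre}
Convergence of quasi-psh functions is always meant in $L^{1}$. The set of $\theta$-psh functions with $\sup_{X}u=0$ is compact.

\subsection{Envelopes and relative energy.}
We write $u\preccurlyeq v$ if $u\leq v+C$. For $h$ upper semicontinuous, $P_{\theta}(h)$ is the largest $\theta$-psh function below $h$. We set
$$
P_{\theta}(u,v):=P_{\theta}(\min(u,v)),\qquad P_{\theta}[u](v):=\Big(\lim_{C\to\infty}P_{\theta}(u+C,v)\Big)^{*},\qquad P_{\theta}[u]:=P_{\theta}[u](0),
$$
and $\Mp:=\{\psi\,:\,\psi=P_{\theta}[\psi],\ V_{\psi}>0\}$. If $\psi\in\Mp$, $u\preccurlyeq\psi$ and $u\leq0$, then $u\leq\psi$.

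\begin{thm}[\cite{WN19,DDNL18,DNT21}]\label{thm:env}
Let $u,v\in PSH(X,\theta)$.
\begin{itemize}
\item[(i)] If $u\preccurlyeq v$, then $V_{u}\leq V_{v}$.
\item[(ii)] $MA_{\theta}(P_{\theta}[u])$ has mass $V_{u}$ and is carried by $\{P_{\theta}[u]=0\}$. If $V_{u}>0$, then $P_{\theta}[u]\in\Mp$. If $u\preccurlyeq\psi\in\Mp$ and $V_{u}=V_{\psi}$, then $P_{\theta}[u]=\psi$.
\item[(iii)] If $w:=P_{\theta}(u,v)\not\equiv-\infty$, then $MA_{\theta}(w)\leq\one_{\{w=u\}}MA_{\theta}(u)+\one_{\{w=v\}}MA_{\theta}(v)$.
\item[(iv)] If $u\leq0$, then $\one_{\{u=0\}}MA_{\theta}(u)=\one_{\{u=0\}}\theta^{n}$.
\end{itemize}
\end{thm}

By $(iv)$, the \emph{contact mass} of a $\theta$-psh function $u\leq0$ can be written in two ways:
$$
\kappa(u):=\int_{\{u=0\}}MA_{\theta}(u)=\int_{\{u=0\}}|\theta^{n}| .
$$
Hence $\kappa$ is non-decreasing and $\kappa(u)\leq V_{u}$. By $(ii)$, $\kappa(P_{\theta}[u])=V_{u}$. We also note that
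\begin{equation}\label{eq:meas}
v_{j}\to v\quad\Longrightarrow\quad\int_{\{v_{j}=0\}\cap\{v<0\}}\omega^{n}\to0,
\end{equation}
since this set lies in $\{|v_{j}-v|\geq\epsilon\}\cup\{-\epsilon<v<0\}$ for every $\epsilon>0$.

Let $\psi\in\Mp$. If $u-\psi$ is bounded, one sets
$$
E_{\psi}(u):=\frac{1}{n+1}\sum_{k=0}^{n}\int_{X}(u-\psi)(\theta+dd^{c}u)^{k}\wedge(\theta+dd^{c}\psi)^{n-k}.
$$
For general $u\preccurlyeq\psi$, $E_{\psi}(u)$ is the decreasing limit of $E_{\psi}(\max(u,\psi-k))$. The space $\mathcal{E}^{1}(X,\theta,\psi)$ is where this limit is finite, and its elements have volume $V_{\psi}$.

\begin{thm}[\cite{DDNL18,DDNL21,Xia19}, see also \cite{DDNL23}]\label{thm:en}
Let $\psi\in\Mp$.
\begin{itemize}
\item[(i)] If $u-\psi$ and $v-\psi$ are bounded, then
$$
\int_{X}(u-v)MA_{\theta}(u)\leq E_{\psi}(u)-E_{\psi}(v)\leq\int_{X}(u-v)MA_{\theta}(v).
$$
\item[(ii)] $E_{\psi}$ is upper semicontinuous, and the sets $\{u\in\En(X,\theta,\psi):E_{\psi}(u)\geq-C\}$ are compact.
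\item[(iii)] If $u\in\mathcal{E}^{1}(X,\theta,\psi)$ and $g\in C^{0}(X)$, then $t\mapsto E_{\psi}(P_{\theta}(u+tg))$ has derivative $\int_{X}g\,MA_{\theta}(u)$ at $0$.
\item[(iv)] If $u\in\mathcal{E}^{1}(X,\theta,\psi)$ and $MA_{\theta}(u)$ has a density in $L^{p}$, $p>1$, then $u-\psi$ is bounded.
\end{itemize}
\end{thm}

\subsection{Integrability and valuations.}
A prime divisor over $X$ is a prime divisor $Z$ on a smooth Kähler modification $\pi:Y\to X$. Near a general point of $Z=\{z_{1}=0\}$, Lelong numbers are normalized by $\nu(\log|z_{1}|^{2},Z)=1$. By the maximum principle, near such a point
\begin{equation}\label{eq:schwarz}
v\circ\pi\leq t\log|z_{1}|^{2}+C
\end{equation}
for all $\theta$-psh $v\leq0$ with $\nu(v,Z)\geq t$, where $C$ does not depend on $v$. In particular $\nu(P_{\theta}[v],Z)=\nu(v,Z)$. We set $c_{\mu}(u):=\sup\{c>0\,:\,e^{-cu}\in L^{1}(\mu)\}$.

\begin{thm}[\cite{DK01,GZ15,BBJ21,Zer01}, see {\cite[\S2.2]{DZ24}}]\label{thm:int}
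Let $u,u_{j}\in PSH(X,\theta)$.
\begin{itemize}
\item[(i)] $e^{-\lambda u}\in L^{1}(\mu)$ if and only if $c_{\mu}(u)>\lambda$. In this case $e^{-\lambda u-\chi}\in L^{p}$ for some $p>1$, and $\int_{X}e^{-\lambda u_{j}}d\mu\to\int_{X}e^{-\lambda u}d\mu$ whenever $u_{j}\to u$.
\item[(ii)] If $u_{j}\nearrow u$ almost everywhere, then $c_{\mu}(u_{j})\to c_{\mu}(u)$. Moreover $c_{\mu}(P_{\theta}[u])=c_{\mu}(u)$.
\item[(iii)] $A(Z)>0$ for all $Z$, and $1/c_{\mu}(u)=\sup_{Z}\nu(u,Z)/A(Z)$.
\item[(iv)] For small $\lambda>0$, $\int_{X}e^{-\lambda u}d\mu$ is bounded on $\{u\in PSH(X,\theta):\sup_{X}u=0\}$.
\end{itemize}
\end{thm}

\section{The sharp Moser-Trudinger inequality.}\label{sec:MT}
For $a>0$ we say that $MT_{\lambda}(\psi,a)$ holds if there is a constant $C$ such that
$$
\log\int_{X}e^{-\lambda u}d\mu\leq-aE_{\psi}(u)+C\qquad\mbox{for all }u\in\En(X,\theta,\psi).
$$
If $u$ violates this inequality, then so does $\max(u,\psi-k)$ for large $k$, by monotone convergence. So it is enough to test functions with $u-\psi$ bounded.

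We put $W_{\psi}(Z,\ell):=\int_{0}^{\ell}(V_{\psi}-V_{\psi}(Z,t))dt$ and $\eta_{\lambda}(\psi):=\lambda/\cV_{\lambda}(\psi)\in[0,+\infty]$. Equivalently, $\eta_{\lambda}(\psi)$ is the infimum of the $a>0$ such that
\begin{equation}\label{eq:val}
\lambda\ell-A(Z)\leq a\,W_{\psi}(Z,\ell)\qquad\mbox{for all }Z\mbox{ and all }0\leq\ell\leq\tau_{\psi}(Z).
\end{equation}

\subsection{The energy in terms of contact sets.}
The next identity is a version for segments of the energy formula for rays in \cite{RWN14}.

\begin{lem}\label{lem:layer}
Let $\psi\in\Mp$, and let $u\leq\psi$ be $\theta$-psh with $u-\psi$ bounded. Then
$$
-E_{\psi}(u)=\int_{0}^{\infty}\Big(V_{\psi}-\kappa\big(P_{\theta}(u+s,0)\big)\Big)ds,
$$
and the integrand is non-negative.
\end{lem}
\begin{proof}
Set $p_{s}:=P_{\theta}(u+s,0)=P_{\theta}(u+s,\psi)$. Then $p_{0}=u$, $p_{s}=\psi$ for large $s$, and $p_{s}\leq p_{s+h}\leq p_{s}+h$ for $h>0$. Hence $e(s):=E_{\psi}(p_{s})$ is Lipschitz and $-E_{\psi}(u)=\int_{0}^{\infty}e'(s)ds$. Let
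$$
M(s):=\int_{\{p_{s}<0\}}MA_{\theta}(p_{s})=V_{\psi}-\kappa(p_{s}).
$$
Since $p_{s+h}=p_{s}$ on $\{p_{s}=0\}$, Theorem \ref{thm:en}$(i)$ gives
$$
e(s+h)-e(s)\leq\int_{X}(p_{s+h}-p_{s})MA_{\theta}(p_{s})\leq hM(s).
$$
By Theorem \ref{thm:env}$(ii),(iii)$, at $MA_{\theta}(p_{s})$-almost every point of $\{p_{s}<0\}$ we have $p_{s}=u+s$, and therefore $p_{s-h}\leq p_{s}-h$. Thus, for $0<h<s$,
$$
e(s)-e(s-h)\geq\int_{X}(p_{s}-p_{s-h})MA_{\theta}(p_{s})\geq hM(s).
$$
So $e'(s)=M(s)$ wherever $e$ is differentiable.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}.}
We first show that the constant cannot be improved.

\begin{prop}\label{prop:lower}
If $MT_{\lambda}(\psi,a)$ holds, then $\eta_{\lambda}(\psi)\leq a$.
\end{prop}
\begin{proof}
Fix $Z$, $0<\ell<\tau_{\psi}(Z)$ and $N\in\mathbb{N}$, and put $t_{i}:=i\ell/N$. For $1\leq i\leq N$ choose $v_{i}\preccurlyeq\psi$ with $\nu(v_{i},Z)\geq t_{i}$ and $V_{v_{i}}\geq V_{\psi}(Z,t_{i})-1/N$. Let $\varphi_{i}:=P_{\theta}[v_{i}]\leq\psi$ and $\varphi_{0}:=\psi$. For $T>0$ define
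$$
u_{T}:=\max_{0\leq i\leq N}\big(\varphi_{i}-(\ell-t_{i})T\big).
$$
Then $\psi-\ell T\leq u_{T}\leq\psi$, and $\sup_{X}u_{T}=0$ because $u_{T}\geq\varphi_{N}$.

If $s\geq(\ell-t_{i})T$, then $P_{\theta}(u_{T}+s,0)\geq\varphi_{i}$. Moreover $\kappa(\varphi_{i})=V_{v_{i}}$ for $i\geq1$, and $\kappa(\varphi_{0})=V_{\psi}$. So Lemma \ref{lem:layer} yields
$$
-E_{\psi}(u_{T})\leq T\,\Sigma_{N},\qquad\Sigma_{N}:=\frac{\ell}{N}\sum_{i=1}^{N}\Big(V_{\psi}-V_{\psi}(Z,t_{i})+\frac{1}{N}\Big).
$$
Near a general point of $Z$, the density of $\pi^{*}\mu$ is at least $C^{-1}|z_{1}|^{2A(Z)-2}$. By (\ref{eq:schwarz}) we have $u_{T}\circ\pi\leq-\ell T+C$ where $e^{-T-1}<|z_{1}|^{2}<e^{-T}$. Integrating over this region, we get for large $T$
$$
\log\int_{X}e^{-\lambda u_{T}}d\mu\geq\big(\lambda\ell-A(Z)\big)T-C'.
$$
Letting $T\to\infty$ in $MT_{\lambda}(\psi,a)$ gives $\lambda\ell-A(Z)\leq a\Sigma_{N}$. Since $V_{\psi}(Z,\cdot)$ is monotone, $\Sigma_{N}\to W_{\psi}(Z,\ell)$. This proves (\ref{eq:val}), the endpoints following by continuity.
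\end{proof}

In the converse direction we let the singularities vary, as this is needed in section \S\ref{sec:path}.

\begin{defn}\label{def:adm}
Let $\psi,\psi_{j}\in\Mp$ with $\psi_{j}\leq\psi$. The sequence $\{\psi_{j}\}$ is \emph{admissible} for $\psi$ if, whenever $\theta$-psh functions $v_{j}\leq\psi_{j}$ converge to $v\in PSH(X,\theta)$ along a subsequence, one has along that subsequence
$$
V_{\psi}-V_{v}\leq\liminf_{j}\big(V_{\psi_{j}}-\kappa(v_{j})\big).
$$
\end{defn}

The constant sequence $\psi_{j}=\psi$ is admissible, since (\ref{eq:meas}) gives $\limsup_{j}\kappa(v_{j})\leq\kappa(v)\leq V_{v}$.

\begin{prop}\label{prop:key}
Let $\{\psi_{j}\}$ be admissible for $\psi$, and assume $c_{\mu}(\psi)>\lambda$. Let $u_{j}\in\En(X,\theta,\psi_{j})$ with $u_{j}-\psi_{j}$ bounded, and let $T_{j}\to+\infty$ satisfy $T_{j}\geq-E_{\psi_{j}}(u_{j})$. Then
$$
L:=\limsup_{j\to\infty}\frac{1}{T_{j}}\log\int_{X}e^{-\lambda u_{j}}d\mu
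$$
satisfies $L<+\infty$ and $L\leq\eta_{\lambda}(\psi)$.
\end{prop}
\begin{proof}
We may assume that $L>0$ and that the $\limsup$ is a limit.

\emph{Step 1: a limit family.} For $s\geq0$ set $v_{j,s}:=P_{\theta}(u_{j}+sT_{j},0)$. Then $u_{j}=v_{j,0}\leq v_{j,s}\leq\psi_{j}$, so $\sup_{X}v_{j,s}=0$. The map $s\mapsto v_{j,s}$ is non-decreasing and concave. Hence, for $0<s<s'$,
$$
0\leq v_{j,s'}-v_{j,s}\leq\frac{s'-s}{s}|u_{j}|,
$$
and $\|u_{j}\|_{L^{1}}$ is bounded. Choose a subsequence along which $v_{j,s}$ converges for all rational $s\geq0$. By this estimate it converges for all $s\geq0$. The limits $v_{s}\leq\psi$ are $\theta$-psh, and $s\mapsto v_{s}$ is non-decreasing and concave.

Lemma \ref{lem:layer} gives $\int_{0}^{\infty}(V_{\psi_{j}}-\kappa(v_{j,s}))ds\leq1$. By admissibility and Fatou's Lemma,
\begin{equation}\label{eq:budget}
\int_{0}^{\infty}(V_{\psi}-V_{v_{s}})ds\leq1 .
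\end{equation}

\emph{Step 2: if $c_{\mu}(v_{s})>\lambda$, then $L\leq\lambda s$.} Since $v_{j,s}\leq u_{j}+sT_{j}$,
$$
\int_{X}e^{-\lambda u_{j}}d\mu\leq e^{\lambda sT_{j}}\int_{X}e^{-\lambda v_{j,s}}d\mu .
$$
The last integral has a finite limit by Theorem \ref{thm:int}$(i)$, which proves the claim.

\emph{Step 3: $L$ is finite.} By (\ref{eq:budget}), $V_{v_{s}}\nearrow V_{\psi}$ as $s\to\infty$. So $v_{\infty}:=(\lim_{s\to\infty}v_{s})^{*}\leq\psi$ has volume $V_{\psi}$, and $P_{\theta}[v_{\infty}]=\psi$. Theorem \ref{thm:int}$(ii)$ gives $c_{\mu}(v_{s})\to c_{\mu}(\psi)>\lambda$. Fix $s_{1}$ with $c_{\mu}(v_{s_{1}})>\lambda$. Then $L\leq\lambda s_{1}$ by Step 2.

\emph{Step 4: choice of a divisor.} Fix $0<s_{0}<s'<L/\lambda\leq s_{1}$. Each function $s\mapsto\nu(v_{s},Z)$ is convex, hence so is $s\mapsto1/c_{\mu}(v_{s})$ by Theorem \ref{thm:int}$(iii)$. The latter is at least $1/\lambda$ at $s'$, by Step 2, and is smaller than $1/\lambda$ at $s_{1}$. It is therefore larger than $1/\lambda$ at $s_{0}$. So there is $Z$ such that
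$$
\lambda\nu(v_{s_{0}},Z)>A(Z)>\lambda\nu(v_{s_{1}},Z).
$$
Let $s\mapsto\ell-bs$ be a supporting line at $s_{0}$ of the convex function $\nu(v_{s},Z)$. The inequalities above give $b>0$ and
$$
\lambda\ell-A(Z)=\lambda\nu(v_{s_{0}},Z)-A(Z)+\lambda bs_{0}>\lambda bs_{0}.
$$
Also $0<\ell\leq\nu(v_{0},Z)\leq\tau_{\psi}(Z)$. For $0\leq s\leq\ell/b$ we have $\nu(v_{s},Z)\geq\ell-bs$, so $V_{v_{s}}\leq V_{\psi}(Z,\ell-bs)$. Thus (\ref{eq:budget}) gives
$$
W_{\psi}(Z,\ell)=b\int_{0}^{\ell/b}\big(V_{\psi}-V_{\psi}(Z,\ell-bs)\big)ds\leq b .
$$
Hence every $a$ satisfying (\ref{eq:val}) is larger than $\lambda s_{0}$. Letting $s_{0}\nearrow L/\lambda$, we obtain $\eta_{\lambda}(\psi)\geq L$.
\end{proof}

With $a=\lambda/m$, Theorem \ref{thmA} takes the following form.

\begin{repA}
If $\psi\in\Mp$ and $c_{\mu}(\psi)>\lambda$, then $\eta_{\lambda}(\psi)<+\infty$. Moreover $MT_{\lambda}(\psi,a)$ holds for $a>\eta_{\lambda}(\psi)$ and fails for $0<a<\eta_{\lambda}(\psi)$.
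\end{repA}
\begin{proof}
The failure for $a<\eta_{\lambda}(\psi)$ is Proposition \ref{prop:lower}. Suppose now that $MT_{\lambda}(\psi,a_{j})$ fails for each term of a sequence $a_{j}>0$. Then there are $u_{j}\in\En(X,\theta,\psi)$, with $u_{j}-\psi$ bounded, such that
$$
\log\int_{X}e^{-\lambda u_{j}}d\mu>a_{j}T_{j},\qquad T_{j}:=j-E_{\psi}(u_{j}).
$$
By Proposition \ref{prop:key} with $\psi_{j}=\psi$, $\limsup_{j}a_{j}$ is finite and at most $\eta_{\lambda}(\psi)$. Taking $a_{j}=j$ shows that $MT_{\lambda}(\psi,a)$ holds for some $a$, so $\eta_{\lambda}(\psi)<+\infty$ by Proposition \ref{prop:lower}. Taking $a_{j}=a$ shows that it holds for every $a>\eta_{\lambda}(\psi)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}.}
\begin{lem}\label{lem:mono}
On $(0,c_{\mu}(\psi))$, the function $\lambda\mapsto\eta_{\lambda}(\psi)/\lambda$ is finite, continuous and non-decreasing. It is strictly increasing where it is positive.
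\end{lem}
\begin{proof}
The pairs $(\lambda,a)$ satisfying (\ref{eq:val}) form a convex set, so $\eta_{\lambda}(\psi)$ is convex in $\lambda$. It is finite by Theorem \ref{thmA}. It vanishes for small $\lambda$ by Theorem \ref{thm:int}$(iv)$ and Proposition \ref{prop:lower}. These three properties imply the statement.
\end{proof}

\begin{repB}
$F_{\psi,\lambda}$ is coercive if and only if $\lambda<\delta(\psi)$. In this case (\ref{eq:MA}) has a solution $u$ that maximizes $F_{\psi,\lambda}$, and $u-\psi$ is bounded.
\end{repB}
\begin{proof}
Since $S_{\psi}(Z)\geq\nu(\psi,Z)$, we have $\delta(\psi)\leq c_{\mu}(\psi)$. Also, coercivity implies $F_{\psi,\lambda}(\psi)<+\infty$. Thus both conditions imply $\lambda<c_{\mu}(\psi)$, which we now assume.

Coercivity means that $MT_{\lambda}(\psi,a)$ holds for some $a<\lambda/V_{\psi}$. By Theorem \ref{thmA}, this is equivalent to $\eta_{\lambda}(\psi)/\lambda<1/V_{\psi}$. By Lemma \ref{lem:mono}, it is then equivalent to $\eta_{\lambda'}(\psi)/\lambda'\leq1/V_{\psi}$ for some $\lambda'\in(\lambda,c_{\mu}(\psi))$. On the other hand,
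\begin{equation}\label{eq:WS}
W_{\psi}(Z,\ell)\geq V_{\psi}\big(\ell-S_{\psi}(Z)\big),\qquad\mbox{with equality for }\ell\geq\tau_{\psi}(Z).
\end{equation}
So (\ref{eq:val}) holds for the pair $(\lambda',\lambda'/V_{\psi})$ if and only if $A(Z)\geq\lambda'S_{\psi}(Z)$ for all $Z$. This proves the equivalence.

Assume coercivity. By Theorem \ref{thm:en}$(ii)$, a normalized maximizing sequence has a limit point $v\in\En(X,\theta,\psi)$. Since $c_{\mu}(v)=c_{\mu}(\psi)>\lambda$, Theorems \ref{thm:en}$(ii)$ and \ref{thm:int}$(i)$ show that $v$ is a maximizer. For $g\in C^{0}(X)$, the function
$$
t\mapsto E_{\psi}\big(P_{\theta}(v+tg)\big)+\frac{V_{\psi}}{\lambda}\log\int_{X}e^{-\lambda(v+tg)}d\mu
$$
is at most $F_{\psi,\lambda}(P_{\theta}(v+tg))$, so it has a maximum at $t=0$. Differentiating by Theorem \ref{thm:en}$(iii)$, we find that
\begin{equation}\label{eq:norm}
u:=v+\frac{1}{\lambda}\log\Big(\frac{1}{V_{\psi}}\int_{X}e^{-\lambda v}d\mu\Big)
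\end{equation}
solves (\ref{eq:MA}). Finally, $u-\psi$ is bounded by Theorems \ref{thm:int}$(i)$ and \ref{thm:en}$(iv)$.
\end{proof}

\section{An optimal path of singularities.}\label{sec:path}
From now on $\theta=\omega$. We use the following facts from \cite[Chapter III]{Dem}. If an $\omega$-psh function $v$ is locally bounded outside a finite set, then the full product $(\omega+dd^{c}v)^{n}$ is well defined, has mass $V$, and equals $MA_{\omega}(v)$ outside that set. Its atom at a point $p$ is at least $\nu(v,p)^{n}$, and it equals $c^{n}$ if $v=c\log|z-p|^{2}+O(1)$.

\subsection{Poles on a general lattice.}
Let $\beta:=dd^{c}|z|^{2}$ on $\mathbb{C}^{n}$. We fix a lattice $\Lambda$ such that every proper analytic subset of $\mathbb{T}:=\mathbb{C}^{n}/\Lambda$ is finite. A very general lattice has this property, because its torus has no non-zero rational class of type $(k,k)$ for $0<k<n$. After rescaling, $\int_{\mathbb{T}}\beta^{n}=1$.

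\begin{lem}\label{lem:torus}
\begin{itemize}
\item[(i)] Let $Q$ be a constant real $(1,1)$-form. If some $h\in PSH(\mathbb{T},Q)$ has $\nu(h,0)\geq\gamma>0$, then $Q^{n}\geq\gamma^{n}\beta^{n}$.
\item[(ii)] For $0<\gamma<1$ there is $g\in PSH(\mathbb{T},\beta)$, smooth outside $0$, such that $g-\gamma\log|z|^{2}$ is constant near $0$.
\end{itemize}
\end{lem}
\begin{proof}
$(i)$ By \cite{Dem92}, for small $\epsilon>0$ there is a $(Q+\epsilon\beta)$-psh function with analytic singularities and Lelong number at least $\gamma-\epsilon$ at $0$. Its polar set is finite. So its full Monge-Ampère measure has total mass $\int_{\mathbb{T}}(Q+\epsilon\beta)^{n}$ and an atom of mass at least $(\gamma-\epsilon)^{n}$. Let $\epsilon\to0$.

$(ii)$ Let $Z$ be the exceptional divisor of the blow-up of $0$, and let $\alpha_{x}:=\{\beta\}-xZ$. Every proper irreducible subvariety of positive dimension of the blow-up lies in $Z$, and $\alpha_{x}^{n}=1-x^{n}$. So $\alpha_{x}$ has positive degree on all subvarieties when $0<x<1$, and it is Kähler for small $x$. By \cite{DP04}, the Kähler cone is a connected component of the set of classes with positive degree on all subvarieties. Hence $\alpha_{x}$ is Kähler for all $0<x<1$.

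Fix $x\in(\gamma,1)$. A Kähler form in $\alpha_{x}$ gives $g'\in PSH(\mathbb{T},\beta)$, smooth outside $0$, with $g'=x\log|z|^{2}+O(1)$. On a small ball around $0$, replace $g'$ by the regularized maximum of $g'$ and $\gamma\log|z|^{2}-C$, with $C$ large.
\end{proof}

Fix $\epsilon>0$. Around each point of $X$ there are coordinates in which $\beta<\omega$ and $\beta$ is as close as we wish to $\omega$. By Vitali's covering theorem we can find finitely many such coordinate balls with disjoint closures, and a number $\gamma\in(0,1)$, with the following properties. If $U$ is the union of the balls, then $\beta<\omega$ near $\overline{U}$, and the measure
$$
\sigma:=\gamma^{n}\one_{U}\beta^{n}\qquad\mbox{satisfies}\qquad V-\epsilon<\sigma(X)<V .
$$
We write $z$ for the coordinates near each ball. Let $0\leq\xi\leq1$ be a smooth function, equal to $1$ near $\overline{U}$ and supported where the coordinates are defined and $\beta<\omega$.

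Take $g$ from Lemma \ref{lem:torus}$(ii)$, and $r>0$ such that the balls $B(p,2r)$, $p\in\Lambda$, are disjoint. Let $g_{0}$ be the regularized maximum of $g$ and a very negative constant. Then $g_{0}$ is smooth and $\beta$-psh, and $g_{1}:=g-g_{0}\leq0$ has compact support in $B(0,r)$. We regard $g_{0}$ as a periodic function on $\mathbb{C}^{n}$, and $g_{1}$ as a function on $\mathbb{C}^{n}$ supported in that single ball. For large $j$ set
$$
S_{j}:=U\cap j^{-1}\Lambda,\qquad\phi_{j}:=\frac{1}{j^{2}}\Big(\xi(z)g_{0}(jz)+\sum_{p\in S_{j}}g_{1}\big(j(z-p)\big)\Big).
$$
On $B(p,2r/j)$, $p\in S_{j}$, we have $\phi_{j}=j^{-2}g(jz)$, so $dd^{c}\phi_{j}\geq-\beta$. Elsewhere $dd^{c}\phi_{j}\geq-\xi\beta-Cj^{-1}\omega$. Hence $\phi_{j}$ is $\omega$-psh for large $j$, with logarithmic poles of coefficient $\gamma j^{-2}$ on $S_{j}$. Counting lattice points,
$$
\sigma_{j}:=\sum_{p\in S_{j}}(\gamma j^{-2})^{n}\delta_{p}\longrightarrow\sigma\quad\mbox{weakly}.
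$$
For $t\in[0,1]$, the envelope $P_{\omega}[t\phi_{j}]$ has the same Lelong numbers as $t\phi_{j}$, so the two functions differ by a bounded function. Their volume is $V-t^{n}\sigma_{j}(X)$. In particular, for large $j$ we have $0<V_{\phi_{j}}<\epsilon$ and $P_{\omega}[t\phi_{j}]\in\Mp$ for all $t\in[0,1]$.

In the rest of this subsection, $j$ runs over any subsequence, $t_{j}\to t$ in $[0,1]$, and $\psi_{j}:=P_{\omega}[t_{j}\phi_{j}]$.

\begin{lem}\label{lem:contact}
For every Borel set $B\subset X$,
$$
\int_{B\cap\{\psi_{j}=0\}}\omega^{n}\longrightarrow\int_{B}(\omega^{n}-t^{n}\sigma).
$$
\end{lem}
\begin{proof}
Let $C_{0}:=\sup|g_{0}|$. Since $\phi_{j}\leq C_{0}j^{-2}$, we have $\psi_{j}\geq t_{j}\phi_{j}-C_{0}j^{-2}$. So $\tilde\psi_{j}:=\max(\psi_{j},-2C_{0}j^{-2})$ equals $\psi_{j}$ outside the balls $B(p,r/j)$, $p\in S_{j}$. It tends to $0$ uniformly, hence $MA_{\omega}(\tilde\psi_{j})\to\omega^{n}$ weakly.

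The full Monge-Ampère measure of $\psi_{j}$ is $\one_{\{\psi_{j}=0\}}\omega^{n}+t_{j}^{n}\sigma_{j}$. It agrees with $MA_{\omega}(\tilde\psi_{j})$ outside the closures of those balls. By Stokes' Theorem, the two measures give the same mass to each $B(p,2r/j)$. As the radii tend to $0$, they have the same weak limit. Thus $\one_{\{\psi_{j}=0\}}\omega^{n}\to\omega^{n}-t^{n}\sigma$ weakly. The densities are bounded by $1$, so the convergence holds on Borel sets.
\end{proof}

The next lemma says that the mass carried by the poles survives in every limit. This is where the choice of $\Lambda$ is essential.

\begin{lem}\label{lem:hom}
If $\omega$-psh functions $v_{j}\leq\psi_{j}$ converge to $v\in PSH(X,\omega)$, then $MA_{\omega}(v)\geq t^{n}\sigma$.
\end{lem}
\begin{proof}
We may assume $\gamma':=t\gamma>0$. We work on one ball of $U$. Adding a potential of $\omega$ to $v_{j},v$ gives psh functions $w_{j}\to w$ with $\nu(w_{j},p)\geq t_{j}\gamma j^{-2}$ at all points $p\in j^{-1}\Lambda$ of the ball.

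We claim that $(dd^{c}w)^{n}\geq\gamma'^{n}\beta^{n}$ in the viscosity sense. Let $q$ be a $C^{2}$ function touching $w$ from above at $z_{0}$. Replace $q$ by its second order Taylor polynomial plus a small multiple of $|z-z_{0}|^{2}$. So we may assume that $Q:=dd^{c}q$ is constant, and that $z_{0}$ is the only maximum point of $w-q$ on a small closed ball $\overline{B}$ centred at $z_{0}$.

Let $z_{j}$ be a maximum point of $w_{j}-q$ on $\overline{B}$. The $L^{1}$-convergence gives $\liminf_{j}(w_{j}-q)(z_{j})\geq(w-q)(z_{0})$. Hartogs' Lemma, applied outside neighbourhoods of $z_{0}$, then forces $z_{j}\to z_{0}$. Choose $p_{j}\in j^{-1}\Lambda$ with $|p_{j}-z_{j}|\leq C/j$, and set
$$
h_{j}(\zeta):=j^{2}\Big((w_{j}-q)(p_{j}+\zeta/j)-(w_{j}-q)(z_{j})\Big).
$$
These functions are $Q$-psh and non-positive on balls that exhaust $\mathbb{C}^{n}$, and they vanish at the bounded sequence of points $j(z_{j}-p_{j})$. So a subsequence converges in $L^{1}_{loc}$ to a $Q$-psh function $h\leq0$ on $\mathbb{C}^{n}$.

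By upper semicontinuity of Lelong numbers, $\nu(h,p)\geq\gamma'$ for all $p\in\Lambda$. Since $h\leq0$, it follows that $h\leq\gamma'\log|\zeta-p|^{2}+C$ on $B(p,1)$, with $C$ depending only on $Q$. Hence
$$
\Big(\sup_{p\in\Lambda}h(\cdot+p)\Big)^{*}
$$
is a $Q$-psh function on $\mathbb{T}$ with Lelong number at least $\gamma'$ at $0$. Lemma \ref{lem:torus}$(i)$ gives $Q^{n}\geq\gamma'^{n}\beta^{n}$, which proves the claim.

The bounded psh functions $\max(w,\gamma'|z|^{2}-k)$ satisfy the same viscosity inequality. By \cite[\S1]{EGZ11}, they satisfy it in the Bedford-Taylor sense. We conclude by restricting to the plurifine open sets $\{w>\gamma'|z|^{2}-k\}$ and letting $k\to\infty$.
\end{proof}

\begin{prop}\label{prop:adm}
The sequence $\{\psi_{j}\}$ is admissible for $\psi=0$.
\end{prop}
\begin{proof}
Let $v_{j}\leq\psi_{j}$ converge to $v$. Using in turn Theorem \ref{thm:env}$(iv)$, Lemma \ref{lem:hom} and Lemma \ref{lem:contact},
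$$
V-V_{v}=\int_{\{v<0\}}\big(\omega^{n}-MA_{\omega}(v)\big)\leq\int_{\{v<0\}}(\omega^{n}-t^{n}\sigma)=\lim_{j}\int_{\{v<0\}\cap\{\psi_{j}=0\}}\omega^{n}.
$$
By (\ref{eq:meas}), the last limit is at most $\liminf_{j}\int_{\{v_{j}<0\}\cap\{\psi_{j}=0\}}\omega^{n}$. Since $\{v_{j}=0\}\subset\{\psi_{j}=0\}$, this integral equals $\kappa(\psi_{j})-\kappa(v_{j})=V_{\psi_{j}}-\kappa(v_{j})$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}.}
\begin{proof}[Proof of $(i)$]
By Theorem \ref{thmB}, $F_{\psi,\lambda'}$ is coercive for some $\lambda'>\lambda$. Being translation invariant, it is bounded above on $\mathcal{E}^{1}(X,\omega,\psi)$.

Let $w\in\En(X,\omega,0)$ and $u:=P_{\omega}[\psi](w)\leq w$. The contraction property of this projection (\cite[Proposition 4.3]{Tru22}, recalled in \cite[Proposition 2.3]{Tru20}) gives $u\in\mathcal{E}^{1}(X,\omega,\psi)$ and $-E_{\psi}(u)\leq-E_{0}(w)$. Hence
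$$
\frac{V_{\psi}}{\lambda'}\log\int_{X}e^{-\lambda'w}d\mu\leq\frac{V_{\psi}}{\lambda'}\log\int_{X}e^{-\lambda'u}d\mu\leq-E_{0}(w)+C .
$$
Proposition \ref{prop:lower} gives $\eta_{\lambda'}(0)/\lambda'\leq1/V_{\psi}$. Lemma \ref{lem:mono} then gives $\eta_{\lambda}(0)/\lambda<1/V_{\psi}$, that is, $V_{\psi}<\cV_{\lambda}(0)$.
\end{proof}

\begin{proof}[Proof of $(ii)$]
Choose $a$ with $\eta_{\lambda}(0)<a<\lambda/m$, and let $\phi_{j}$ be the functions constructed above for the given $\epsilon$. We claim that, for all large $j$,
\begin{equation}\label{eq:unif}
\log\int_{X}e^{-\lambda u}d\mu\leq a\big(j-E_{P_{\omega}[t\phi_{j}]}(u)\big)\qquad\mbox{for all }t\in[0,1],\ u\in\En\big(X,\omega,P_{\omega}[t\phi_{j}]\big).
\end{equation}
Otherwise, along a subsequence, there are $t_{j}\to t$ and $u_{j}$ that violate (\ref{eq:unif}). We may take $u_{j}-\psi_{j}$ bounded, where $\psi_{j}=P_{\omega}[t_{j}\phi_{j}]$. Propositions \ref{prop:adm} and \ref{prop:key}, with $T_{j}=j-E_{\psi_{j}}(u_{j})$, then give $a\leq\eta_{\lambda}(0)$, a contradiction.

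Fix a large $j$, and set $\phi:=\phi_{j}$ and $\psi_{t}:=P_{\omega}[t\phi]$. If $V_{\psi_{t}}\leq m$, then (\ref{eq:unif}) gives
$$
F_{\psi_{t},\lambda}\leq\Big(1-\frac{am}{\lambda}\Big)E_{\psi_{t}}+C\qquad\mbox{on }\En(X,\omega,\psi_{t}),
$$
with $C$ independent of $t$. This is the required coercivity.

A normalized maximizer $v$ satisfies $F_{\psi_{t},\lambda}(v)\geq F_{\psi_{t},\lambda}(\psi_{t})\geq\frac{V_{\psi_{t}}}{\lambda}\log\mu(X)$. So $-E_{\psi_{t}}(v)$ is bounded uniformly in $t$, and by (\ref{eq:unif}) so is $\int_{X}e^{-\lambda v}d\mu$. Since $V_{\psi_{t}}\geq V_{\phi}>0$, the solutions (\ref{eq:norm}) are uniformly bounded from above.
\end{proof}

\section{Volumes of log Kähler-Einstein metrics with prescribed singularities.}\label{sec:KE}
Let $D$, $\lambda$ and $\mu$ be as in Theorem \ref{thmD}. Since $D$ is effective and klt, $\mu=e^{-\chi}\omega^{n}$ is finite and $\chi$ is quasi-psh, so the previous sections apply.

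\subsection{An upper bound for all solutions.}
Any two bounded $\omega$-psh functions are joined by a weak geodesic $(v_{t})_{t\in[0,1]}$. It is convex and uniformly Lipschitz in $t$, and $E_{0}(v_{t})$ is affine. Since $Ric(\mu)\geq\lambda\omega$, the function
$$
\mathcal{L}(t):=-\frac{1}{\lambda}\log\int_{X}e^{-\lambda v_{t}}d\mu
$$
is convex by Berndtsson's theorem (\cite{Ber15}, see also \cite{BBEGZ19}). This is the only place where we use convexity of the Ding functional.

\begin{prop}\label{prop:sub}
If $u\in PSH(X,\omega)$ satisfies $MA_{\omega}(u)\geq e^{-\lambda u}\mu$, then $m:=\int_{X}e^{-\lambda u}d\mu\leq\cV_{\lambda}(0)$.
\end{prop}
\begin{proof}
Assume first that $u$ is bounded. Let $v$ be a bounded $\omega$-psh function with $\sup_{X}v=0$, let $v_{t}$ be the geodesic from $u$ to $v$, and let $\dot v$ be its right derivative at $0$. By convexity in $t$, $\dot v\leq v-u\leq\|u\|_{\infty}$. By Theorem \ref{thm:en}$(i)$,
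$$
E_{0}(v)-E_{0}(u)=\frac{E_{0}(v_{t})-E_{0}(u)}{t}\leq\int_{X}\frac{v_{t}-u}{t}MA_{\omega}(u)\xrightarrow[t\to0]{}\int_{X}\dot v\,MA_{\omega}(u).
$$
The measure $MA_{\omega}(u)-e^{-\lambda u}\mu$ is positive, of mass $V-m$, and $\int_{X}\dot v\,e^{-\lambda u}d\mu=m\mathcal{L}'(0^{+})$. So the convexity of $\mathcal{L}$ gives
$$
E_{0}(v)-E_{0}(u)\leq m\big(\mathcal{L}(1)-\mathcal{L}(0)\big)+(V-m)\|u\|_{\infty}.
$$
This is $MT_{\lambda}(0,\lambda/m)$. Proposition \ref{prop:lower} gives $m\leq\cV_{\lambda}(0)$.

In general $m\leq V$, and $e^{-\lambda u}\mu$ has a density in $L^{p}$, $p>1$, by Theorem \ref{thm:int}$(i)$. By \cite{Kol98} there is a bounded $\omega$-psh function $w$ with $MA_{\omega}(w)=\frac{V}{m}e^{-\lambda u}\mu$. The bounded functions $u_{k}:=\max(u,w-k)$ then satisfy
$$
MA_{\omega}(u_{k})\geq e^{-\lambda u}\mu\geq e^{-\lambda u_{k}}\mu .
$$
We apply the first case to $u_{k}$ and let $k\to\infty$.
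\end{proof}

\subsection{Proof of Theorem \ref{thmD}.}
\begin{proof}
We first check that
\begin{equation}\label{eq:min}
V_{KE}=\min\big(V,\cV_{\lambda}(0)\big).
\end{equation}
The infima defining $V_{KE}$ and $\cV_{\lambda}(0)$ differ only by the terms with $\ell>\tau_{0}(Z)$. By (\ref{eq:WS}) these terms equal
$$
V\,\frac{\ell-S_{0}(Z)}{\ell-A(Z)/\lambda},
$$
which tends to $V$ as $\ell\to\infty$. If $A(Z)/\lambda\geq S_{0}(Z)$, this is at least $V$. Otherwise it increases with $\ell$, so it is at least the term with $\ell=\tau_{0}(Z)$. This proves (\ref{eq:min}), and $V_{KE}>0$ follows from Theorem \ref{thmA}.

A solution $u$ of (\ref{eq:MA}) has $\int_{X}e^{-\lambda u}d\mu=V_{\psi}\leq V$. So $(i)$ follows from Proposition \ref{prop:sub} and (\ref{eq:min}).

For $(ii)$, let $0<m<V_{KE}$ and apply Theorem \ref{thmC}$(ii)$ with $\epsilon=m/2$. Since $V_{\phi}<m<V$, there is $t\in(0,1)$ with $V_{\psi_{t}}=m$, and $F_{\psi_{t},\lambda}$ is coercive. Theorem \ref{thmB} gives a $(D,[\psi_{t}])$-log KE metric. The function $t\phi$ has analytic singularities, so by \cite[Theorem 4.9]{Tru20} this metric is smooth outside the poles and the support of $D$.
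\end{proof}

\begin{rem}\label{rem:KE}
By (\ref{eq:WS}), $V_{KE}=V$ if and only if $A(Z)\geq\lambda S_{0}(Z)$ for all $Z$. This is the valuative criterion for K-semistability.

Next, let $Z$ be the exceptional divisor over a point outside $D$. Then $A(Z)=n$, and $\vol(\{\omega\}-tZ)\geq V-t^{n}$ by \cite[Theorem 2.3]{Fuj18}. Taking $\ell=(n+1)/\lambda$ gives $V_{KE}\leq((n+1)/\lambda)^{n}$. So Fujita's volume bound holds for all prescribed singularities, on stable and unstable log Fano manifolds alike.
\end{rem}

We end with the manifold used in the final example of \cite{Tru20}.

\begin{esem}\label{ex}
Let $X$ be the blow-up of $\mathbb{P}^{2}$ at a point, with $D=0$ and $\lambda=1$, so that $V=8$. The exceptional curve $Z$ has $A(Z)=1$ and $\vol(-K_{X}-tZ)=9-(1+t)^{2}$ for $0\leq t\leq2$. Taking $\ell=\sqrt{3}$,
$$
V_{KE}\leq\frac{\ell^{2}+\ell^{3}/3}{\ell-1}=3+2\sqrt{3}.
$$
The moment polygon of $X$ contains $\{x,y\geq-1,\ -1\leq x+y\leq\sqrt{3}-1\}$, which has barycentre $0$ and area $(3+2\sqrt{3})/2$. By \cite[Theorem 1.1]{BB13}, this smaller polygon gives a toric solution of volume $3+2\sqrt{3}$. Hence $V_{KE}=3+2\sqrt{3}\approx6.46$, and here the supremum is attained.

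On the conical path one prescribes instead a divisor $\Delta\sim_{\mathbb{R}}-tK_{X}$, and the volume is $8(1-t)^{2}$. A solution is a log KE metric of full volume for the pair $(X,\Delta)$, which is then K-semistable by Theorem \ref{thmD} and Remark \ref{rem:KE}. Since $S_{0}(Z)=7/6$, this forces $1-t\leq6/7$. So, for any choice of the divisor, the conical path stops at volume at most $288/49\approx5.88$. The paths of Theorem \ref{thmC} come arbitrarily close to $3+2\sqrt{3}$.
\end{esem}

\end{document}
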